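\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand*{\wt}{\widetilde}
\newcommand*{\wh}{\widehat}
\newcommand*{\ol}{\overline}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\PdM}{\mathcal{D}_M}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Cpos}{\bm{(C_{>0})}}
\newcommand*{\Cbsde}{\bm{(C_{\mathrm{BSDE}})}}
\newcommand*{\CM}{\bm{(C_{[M]})}}
\newcommand*{\Cliq}{\bm{(C_{\mathrm{liq}})}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

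\title{Optimal trade execution\\in stochastic order book models\\with general semimartingale liquidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the liquidation of a position in an order book whose price impact and decay factor are positive c\`adl\`ag semimartingales on a general filtration. Only local integrability is assumed. We show that the problem is well posed if and only if a Riccati inequality has a solution, that the largest solution gives the value function, and that finitely many block trades suffice to approach this value. We also characterize the optimal strategies. In the continuous model of Ackermann, Kruse and Urusov, well-posedness turns out to be equivalent to the absence of price manipulation. Their main theorem extends to all such models once an increasing process is added to the BSDE and the cost functional is relaxed. Counterexamples show that it fails without either adjustment.
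\end{abstract}

\section{Introduction}

The cost of unwinding a large position depends on the future depth and resilience of the order book, and neither is known in advance. The model of Obizhaeva and Wang \cite{OW} has therefore been extended to time-dependent liquidity in \cite{AA,FSU14} and to stochastic liquidity in \cite{FSU19,AKUd,AKU}. Our starting point is the article \cite{AKU} by Ackermann, Kruse and Urusov.\footnote{Results of \cite{AKU} are numbered as in the arXiv version.}

Fix $T\in(0,\infty)$ and a filtered probability space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},P)$ satisfying the usual conditions. Let $M$ be a continuous local martingale, put $\PdM=P\otimes d[M]$, and let $\rho,\mu,\sigma$ be progressively measurable with $\int_0^T(|\rho|+|\mu|+\sigma^2)\,d[M]<\infty$ a.s. In \cite{AKU} a strategy is a c\`adl\`ag semimartingale $X$ with $X_{t-}=x$ and $X_T=0$. The price impact $\gamma>0$ and the price deviation $D$ follow
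\begin{equation}\label{eq:cont}
d\gamma=\gamma(\mu\,d[M]+\sigma\,dM),\qquad dD=-\rho D\,d[M]+\gamma\,dX+d[\gamma,X],\qquad D_{t-}=d,
\end{equation}
and one minimizes the conditional expectation of $\int_{[t,T]}D_-\,dX+\frac12\int_{[t,T]}\gamma\,d[X]$ over a class $\cA_t(x,d)$ defined by moment conditions. We call this the \emph{continuous model}. With
\begin{equation}\label{eq:pq}
\kappa=\tfrac12(2\rho+\mu-\sigma^2),\quad p=(\rho+\mu)Y+\sigma Z,\quad q=\sigma^2Y+\kappa,\quad f=-\frac{p^2}{q}+\mu Y+\sigma Z,
\end{equation}
the problem is linked to the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde0}
dY=-f\,d[M]+Z\,dM+dM^\perp,\qquad Y_T=\tfrac12,
\end{equation}
where $M^\perp$ is a local martingale with $[M^\perp,M]=0$. The main result \cite[Theorem~3.4]{AKU} states that the value function is
\begin{equation}\label{eq:value}
V_t(x,d)=\frac{Y_t}{\gamma_t}(d-\gamma_tx)^2-\frac{d^2}{2\gamma_t}.
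\end{equation}
It also states that, for $x\ne d/\gamma_0$, an optimal strategy from time $0$ exists if and only if $\wt\beta=p/q$ agrees $\PdM$-a.e.\ with a c\`adl\`ag semimartingale, and it gives this strategy explicitly. The hypotheses are that $\rho$, $\mu$ and $\wt\beta$ are bounded and that
\begin{enumerate}[\hspace{5em}]
\item[$\Cpos$] $\kappa>0$ $\PdM$-a.e.;
\item[$\Cbsde$] \eqref{eq:bsde0} has a solution with $0\le Y\le\frac12$ and $E[\int_0^TZ^2\,d[M]+[M^\perp]_T]<\infty$;
\item[$\CM$] $[M]_T$ has exponential moments of all orders.
\end{enumerate}
Two of these hypotheses concern the unknown solution of the BSDE. The general existence results for \eqref{eq:bsde0} in \cite{AKU} require in addition that $\kappa$ is bounded away from zero and that either $\sigma\equiv0$, or all martingales are continuous and $[M]_T$ is bounded.

In this article we solve the problem without these hypotheses. We also let the price impact and the decay of the deviation be general semimartingales, which may jump. The results are as follows.
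\begin{itemize}
\item The value function is finite if and only if a Riccati inequality has a solution. In that case \eqref{eq:value} holds with the largest solution, and strategies consisting of finitely many block trades already give this value (Theorem~\ref{thm:value}).
\item The excess cost of every semimartingale strategy is given by an exact formula, which characterizes optimality (Theorem~\ref{thm:cost}). Here the cost functional is extended by lower semicontinuity, so that no moment conditions are needed. In the setting of \cite{AKU} the extension agrees with the original functional on $\cA_t(x,d)$.
\item Under the general form of the condition $\kappa\ge0$, the Riccati inequality is an equality wherever $Y_->0$. This yields the optimal strategy explicitly (Theorem~\ref{thm:opt}).
\item In the continuous model the problem is well posed if and only if there is no profitable round trip. Under $\Cpos$ alone we decide when an optimal strategy exists (Theorem~\ref{thm:cont}). We also verify $\Cbsde$ for general $\sigma$ in a general filtration (Proposition~\ref{prop:bsde}).
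\end{itemize}
One cannot simply delete the hypotheses from \cite[Theorem~3.4]{AKU}. Under $\Cpos$, with bounded deterministic coefficients, \eqref{eq:bsde0} may have no $[0,\frac12]$-valued solution. If only the boundedness of $\wt\beta$ is dropped, the criterion for the existence of an optimizer in $\cA_t(x,d)$ becomes false.

We now discuss related work. In \cite{AKU24,AKU25} the execution problem is extended to progressively measurable strategies and reduced to a linear-quadratic (LQ) control problem. These papers allow random targets, and diffusive resilience or several assets. They solve the problem for bounded coefficients in a Brownian filtration under nondegeneracy conditions. We do not treat targets or several assets. Further existence results for BSDEs of type \eqref{eq:bsde0} appear in \cite{AKUn}, for coefficients independent of the driving Brownian motion, and in \cite{CFX}, for regime switching with bounded coefficients. In all these works $\gamma$ is continuous. The idea of using the deviation as the control, and the corresponding rewriting of the costs, come from \cite{FSU14,AKU,AKU24}.

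For indefinite LQ problems with random coefficients, the Riccati equation is solved under uniform convexity in \cite{SXY} and, with Poisson jumps, in \cite{DWXZ}. The work closest to ours on this side is by Zhang, Yang and Meng \cite{ZYM}. For multidimensional problems with bounded coefficients in a Brownian filtration, and under a uniform quadratic lower bound on the value, they obtain a Riccati equation with an additional positive measure and a cost identity of the same shape as \eqref{eq:identity} below. They show that the measure vanishes where the effective control weight, here $q$, is uniformly positive. Our problem is scalar, but we need no bound on the coefficients, on the value or on $q$, and we allow any filtration and arbitrary semimartingale drivers.

Finally, $Y$ is an analogue of the opportunity process in quadratic hedging \cite{CK,JMSS}, and the characterization of a value process as an extremal solution is familiar from \cite{JMSS,Nutz}. The role of predictable times at which the left limit of the opportunity process vanishes was identified by \v{C}ern\'y and Czichowsky \cite{CC}.

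Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:main} states the results. Sections \ref{sec:counter1} and~\ref{sec:counter2} contain the two counterexamples, and Section~\ref{sec:examples} gives further examples. Section~\ref{sec:bsde} deals with existence for \eqref{eq:bsde0}. The results of Section~\ref{sec:main} are proved in Section~\ref{sec:proofs}.

\section{Problem formulation}\label{sec:problem}

Stopping times take values in $[0,T]$ unless stated otherwise, and $E_\tau$ denotes the generalized conditional expectation given $\cF_\tau$. A localizing sequence is increasing and a.s.\ equal to $T$ from some index on. Integrals $\int_\tau^s$ are taken over $(\tau,s]$, and $0/0=0$. For a special semimartingale $\Phi$ we write $F^\Phi$ for its predictable finite variation part. We call $\Phi$ a local submartingale (supermartingale) if $F^\Phi$ is nondecreasing (nonincreasing). For semimartingales we abbreviate $\Phi\circ d\Phi'=\Phi_-\,d\Phi'+d[\Phi,\Phi']$. Then
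\begin{equation}\label{eq:circ}
d(\Phi\Phi')=\Phi'_-\,d\Phi+\Phi\circ d\Phi',\qquad \Phi\circ(\Phi'\circ d\Phi'')=(\Phi\Phi')\circ d\Phi'',
\end{equation}
and $\Phi\circ d\Phi'=\Phi\,d\Phi'$ if $\Phi'$ has finite variation.

The market is described by two c\`adl\`ag semimartingales, the \emph{price impact} $\gamma$ and the \emph{decay factor} $\eta$. Both are strictly positive and have strictly positive left limits. In the absence of trades the deviation moves proportionally to $\eta$. We put
\[
S=\frac\eta\gamma,\qquad \Lambda=\frac{\eta^2}\gamma,\qquad R=-\int_0^\cdot\frac{dS}{S_-}.
\]
Our only standing assumption is that \emph{$\gamma$ and $\Lambda$ are special semimartingales}. It is automatic if $\gamma$ and $\eta$ are continuous.

Let $\tau$ be a stopping time and let $x,d$ be $\cF_\tau$-measurable. A \emph{strategy from $(\tau,x,d)$} is a c\`adl\`ag semimartingale $X$ on $[\tau,T]$ with $X_T=0$, together with the convention $X_{\tau-}=x$. Its deviation $D=\eta U$ and its accumulated trading costs $\Gamma$ are defined by
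\begin{align*}
D_\tau&=d+\gamma_\tau\Delta X_\tau, & dU&=S^{-1}\circ dX,\\
\Gamma_\tau&=\big(d+\tfrac12\gamma_\tau\Delta X_\tau\big)\Delta X_\tau, & d\Gamma&=U_-\,\eta\circ dX+\tfrac12\gamma\,d[X].
\end{align*}
Thus a block trade $\xi$ at time $s>\tau$ meets the deviation $\eta_sU_{s-}$, raises it by $\gamma_s\xi$, and costs $(\eta_sU_{s-}+\frac12\gamma_s\xi)\xi$. The continuous model is the case where $\gamma$ is as in \eqref{eq:cont} and $\eta=\exp(-\int_0^\cdot\rho\,d[M])$. There
\begin{equation}\label{eq:RL}
dR=(\rho+\mu-\sigma^2)\,d[M]+\sigma\,dM,\qquad d\Lambda=-\Lambda(2\kappa\,d[M]+\sigma\,dM).
\end{equation}
Discrete-time models as in \cite{AKUd} arise when $\gamma$, $\eta$ and the filtration are piecewise constant.

We use throughout the notation
\[
v=\frac D\gamma=US,\qquad A=X-v,\qquad a=x-\frac d{\gamma_\tau},\qquad C=\Gamma-DX+\frac\gamma2X^2 .
\]
So $C_s$ is the total cost if the remaining position is closed at time $s$, and $C_T=\Gamma_T$.

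\begin{lemma}\label{lem:path}
Every strategy from $(\tau,x,d)$ satisfies
\begin{equation}\label{eq:path}
A_s=a+\int_\tau^sv_-\,dR,\qquad C_s=\frac{\gamma_s}2A_s^2-\frac{d^2}{2\gamma_\tau}-\frac12\int_\tau^sU_-^2\,d\Lambda .
\end{equation}
Conversely, let $v$ be any c\`adl\`ag semimartingale on $[\tau,T]$ and define $A$ by \eqref{eq:path}. Then $(A+v)1_{[\tau,T)}$ is a strategy from $(\tau,x,d)$ with deviation $\gamma v$ on $[\tau,T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:circ}, the relation $dU=S^{-1}\circ dX$ is equivalent to $dX=S\circ dU$, and hence to $d(X-US)=-U_-\,dS=v_-\,dR$. This gives the formula for $A$ and the converse. Next, $\eta\circ dX=\Lambda\circ dU$ and $\gamma\,d[X]=\Lambda\,d[U]$, so
\[
2\,d\Gamma=\Lambda\circ d(U^2)=d(\gamma v^2)-U_-^2\,d\Lambda .
\]
It remains to note that $2\Gamma_\tau=\gamma_\tau v_\tau^2-d^2/\gamma_\tau$ and $2(C-\Gamma)=\gamma(A^2-v^2)$.
\end{proof}

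A strategy is \emph{regular} if $E_\tau[\sup_s|C_s|]<\infty$ a.s. A regular strategy is \emph{simple} if it is constant between finitely many stopping times. Immediate liquidation is simple. For regular $X$ we set $J_\tau(X)=E_\tau[\Gamma_T]$, and we define
\[
V_\tau(x,d)=\essinf_{X\text{ regular}}J_\tau(X),\qquad V^{\mathrm s}_\tau(x,d)=\essinf_{X\text{ simple}}J_\tau(X),
\]
where $X$ runs through strategies from $(\tau,x,d)$. The problem is \emph{well posed} if $V_0(1,0)>-\infty$ a.s.

For a stopping time $\vartheta\ge\tau$, the strategy $X1_{[\tau,\vartheta)}$, which we call $X$ \emph{closed at} $\vartheta$, has the cost process $C_{\cdot\wedge\vartheta}$. On $(\tau,T]$ we have $A=X_--U_-S$, so $\gamma A^2\le2X_-^2\gamma+2U_-^2\Lambda$. By \eqref{eq:path} and the standing assumption, every strategy therefore becomes regular when it is closed along a suitable localizing sequence. This allows us to assign a cost to \emph{every} strategy $X$, namely the \emph{relaxed cost}
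\begin{equation}\label{eq:relaxed}
\ol J_\tau(X)=\essinf_{(X^n)}\ \liminf_{n\to\infty}J_\tau(X^n).
\end{equation}
The essential infimum is taken over all sequences of regular strategies from $(\tau,x,d)$ such that, almost surely, the paths of $X^n$ and $X$ coincide for all large $n$. In other words, the trader may depart from $X$ on events of vanishing probability. We call $X$ \emph{optimal} if $\ol J_\tau(X)=V_\tau(x,d)$.

\section{Main results}\label{sec:main}

We first treat the general model and then specialize to the continuous one. The proofs are given in Section~\ref{sec:proofs}.

An adapted c\`adl\`ag process $Y\le\frac12$ is a \emph{subsolution} if, for all $x,u\in\R$,
\begin{equation}\label{eq:W}
W^{x,u}=\gamma Y(x-uS)^2-\tfrac12u^2\Lambda\quad\text{is a local submartingale.}
\end{equation}
The process $W^{x,u}$ is the right-hand side of \eqref{eq:value} along the state $(x,u\eta)$ of a trader who does nothing.

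\begin{theo}[Well-posedness and value function]\label{thm:value}
The following are equivalent:
\begin{enumerate}[(a)]
\item the problem is well posed;
\item $V^{\mathrm s}_0(1,0)>-\infty$ a.s.;
\item there exists a subsolution.
\end{enumerate}
In this case there is a largest subsolution $Y$. It satisfies $Y_T=\frac12$, and for all stopping times $\tau$ and all $\cF_\tau$-measurable $x,d$,
\[
V_\tau(x,d)=V^{\mathrm s}_\tau(x,d)=\frac{Y_\tau}{\gamma_\tau}(d-\gamma_\tau x)^2-\frac{d^2}{2\gamma_\tau}\quad\text{a.s.}
\]
\end{theo}

The next lemma shows that \eqref{eq:W} is a Riccati inequality. For a semimartingale $Y$ put
\[
L=\gamma Y,\qquad d\Xi=L\circ dR,\qquad d\Pi=L\,d[R]-\tfrac12S_-^{-2}\,d\Lambda .
\]

\begin{lemma}\label{lem:riccati}
An adapted c\`adl\`ag process $Y\le\frac12$ is a subsolution if and only if $L$, $\Xi$ and $\Pi$ are special semimartingales and there are a predictable process $\beta$ and nondecreasing predictable c\`adl\`ag processes $G,K$, starting at $0$, such that
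\begin{equation}\label{eq:riccati}
dF^\Pi=dG,\qquad dF^\Xi=\beta\,dG,\qquad dF^L=\beta^2\,dG+\gamma_-\,dK .
\end{equation}
\end{lemma}

The Riccati \emph{equation} is the case $K=0$. Unless we say otherwise, $Y$ denotes from now on the largest subsolution, and $\beta,G,K$ belong to it. For a strategy from $(\tau,x,d)$ we set
\begin{equation}\label{eq:Psi}
\Psi_s(X)=\int_\tau^s(v_-+\beta A_-)^2\,dG+\int_\tau^s\gamma_-A_-^2\,dK .
\end{equation}

\begin{theo}[Representation of the costs]\label{thm:cost}
Let the problem be well posed. Every strategy $X$ from $(\tau,x,d)$ satisfies
\begin{equation}\label{eq:identity}
\ol J_\tau(X)=V_\tau(x,d)+E_\tau[\Psi_T(X)].
\end{equation}
Hence $X$ is optimal if and only if, a.s.\ on $(\tau,T]$, we have $v_-=-\beta A_-$ $dG$-a.e.\ and $A_-=0$ $dK$-a.e. If $X$ is regular, then $\ol J_\tau(X)\le J_\tau(X)$, with equality if $E_\tau[\sup_s(\frac12-Y_s)\gamma_sA_s^2]<\infty$.
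\end{theo}

In particular, every regular minimizer of $J_\tau$ is optimal, and immediate liquidation is optimal if $a=0$. By \eqref{eq:RL}, the hypothesis of the next theorem reads $\kappa\ge0$ in the continuous model.

\begin{theo}[Riccati equation and optimal strategy]\label{thm:opt}
Let $\Lambda$ be a local supermartingale.
\begin{enumerate}[(i)]
\item The problem is well posed, $0\le Y\le\frac12$, and $\int_0^T1_{\{Y_->0\}}\,dK=0$ a.s.
\item Suppose that $\inf_sY_s>0$ a.s. Then $K=0$ and $\beta$ is $R$-integrable. Let $a\ne0$ a.s., and let $\cE$ be the stochastic exponential of $-\int_\tau^\cdot\beta\,dR$. An optimal strategy from $(\tau,x,d)$ exists if and only if there is a c\`adl\`ag semimartingale $B$ on $[\tau,T]$ with $B_-=\beta\cE_-$ $P\otimes dG$-a.e. The optimal strategies are exactly those of the form
\begin{equation}\label{eq:optimal}
X^*=a(\cE-B),\quad D^*=-a\gamma B\quad\text{on }[\tau,T),\qquad X^*_T=0,\quad D_T^*=-a\gamma_T\cE_T,
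\end{equation}
with such a process $B$.
\end{enumerate}
\end{theo}

We turn to the continuous model and use the notation \eqref{eq:pq}. In place of \eqref{eq:bsde0} we consider
\begin{equation}\label{eq:bsde}
dY=-f\,d[M]+Z\,dM+dM^\perp+dK .
\end{equation}
A solution $(Y,Z,M^\perp,K)$ is required to have the following properties: $K$ is nondecreasing and predictable, $\int_0^T(Z^2+p^2/q)\,d[M]<\infty$ a.s., and $\PdM$-a.e.\ we have $q\ge0$ and $p=0$ on $\{q=0\}$. Following Huberman and Stanzl \cite{HS}, we say that there is \emph{no price manipulation} if $J_0(X)\ge0$ for every regular strategy from $(0,0,0)$.

\begin{theo}[The continuous model]\label{thm:cont}
\leavevmode
\begin{enumerate}[(i)]
\item (The BSDE) The subsolutions are the first components of the solutions of \eqref{eq:bsde} with $Y\le\frac12$. In \eqref{eq:riccati} one has the same $K$, and $dG=\gamma q\,d[M]$, $\beta=\wt\beta=p/q$.
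\item (Well-posedness) The problem is well posed if and only if there is no price manipulation. In this case $0\le Y\le\frac12$. The condition $\kappa\ge0$ $\PdM$-a.e.\ is sufficient, and $2\rho+\mu\ge0$ $\PdM$-a.e.\ is necessary.
\item (Existence of the optimizer) Assume $\Cpos$ or, more generally, that $\kappa\ge0$ and $q>0$ $\PdM$-a.e. Let $a\neq0$ a.s.\ and, with $\inf\emptyset=\infty$,
\[
\zeta=\inf\Big\{s\in[\tau,T]:\int_\tau^s\big(\wt\beta^2\sigma^2+|\wt\beta(\rho+\mu-\sigma^2)|\big)\,d[M]=\infty\Big\}.
\]
Let $\cE$ be the stochastic exponential of $-\int_\tau^\cdot\wt\beta\,dR$ before $\zeta$, and $\cE=0$ from $\zeta$ on. An optimal strategy from $(\tau,x,d)$ exists if and only if
\begin{enumerate}[(1)]
\item $\cE$ is continuous with $\cE_\tau=1$, and $\int_\tau^T\cE^2\,dK=0$ a.s.;
\item $\wt\beta\cE$ agrees $\PdM$-a.e.\ on $[\tau,T]$ with a c\`adl\`ag semimartingale $B$.
\end{enumerate}
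It is then given by \eqref{eq:optimal} and is unique up to $\PdM$-null sets. If $K=0$ and $\zeta=\infty$, in particular if $\inf_sY_s>0$ a.s., the criterion reduces to the existence of a c\`adl\`ag semimartingale that agrees $\PdM$-a.e.\ on $[\tau,T]$ with $\wt\beta$.
\end{enumerate}
\end{theo}

Finally we return to the class $\cA_t(x,d)$ of \cite{AKU}. It consists of the strategies from $(t,x,d)$ with
\begin{equation}\label{eq:A123}
E_t\Big[\sup_{s\in[t,T]}\gamma_s^2A_s^4+\Big(\int_t^T\gamma^2(A^4+v^4)\sigma^2\,d[M]\Big)^{1/2}\Big]<\infty\quad\text{a.s.}
\end{equation}
Immediate liquidation belongs to $\cA_t(1,0)$ precisely if
\begin{enumerate}[\hspace{5em}]
\item[$\Cliq$] $E_t\big[\sup_{s\in[t,T]}\Lambda_s^2+(\int_t^T\Lambda^2\sigma^2\,d[M])^{1/2}\big]<\infty$ a.s.
\end{enumerate}

\begin{corollary}\label{cor:AKU}
In the continuous model assume $\kappa\ge0$ and $\Cliq$. Then $E_t[\Gamma_T]=\ol J_t(X)$ for all $X\in\cA_t(x,d)$, and the essential infimum of these costs is $V_t(x,d)$. Hence the minimizers over $\cA_t(x,d)$ are the optimal strategies that satisfy \eqref{eq:A123}.
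\end{corollary}

\begin{remark}
(a) Under the hypotheses of \cite[Theorem~3.4]{AKU}, condition $\Cliq$ holds by \cite[Lemma~8.4]{AKU}. The solution of \eqref{eq:bsde0} used there represents the value function, so it is the largest subsolution. We then have $K=0$ and $\zeta=\infty$, and \eqref{eq:optimal} is the strategy found in \cite{AKU}.

(b) Theorems \ref{thm:value} and~\ref{thm:cost} and parts (i) and~(ii) of Theorem~\ref{thm:cont} need no sign condition. The description of the support of $K$ and the formula \eqref{eq:optimal} do use one. Without it, our characterization of optimal strategies is the feedback criterion in Theorem~\ref{thm:cost}.
\end{remark}

\section{Reason for adjusting the BSDE}\label{sec:counter1}

We show that $\Cbsde$ does not follow from $\Cpos$, $\CM$ and the boundedness of the coefficients. Let $T=1$, let $M$ be a Brownian motion, and take
\[
\sigma\equiv0,\qquad\rho\equiv1,\qquad\mu_s=-1-s .
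\]
Then $\kappa_s=(1-s)/2>0$ for $s<1$, and $-f=2s^2Y^2/(1-s)+(1+s)Y$.

Let $Y$ be any $[0,\frac12]$-valued solution of \eqref{eq:bsde}. It is a bounded local submartingale. Hence $E[Y_s]$ is nondecreasing and
\[
\int_0^1\frac{2s^2}{1-s}\,E[Y_s]^2\,ds\le E[F^Y_1]\le\frac12 .
\]
It follows that $Y=0$ on $[0,1)$. If $Y_1=\frac12$, the jump of $Y$ at time $1$ is deterministic, so $\Delta K_1=\frac12$. Thus \eqref{eq:bsde0} has no $[0,\frac12]$-valued solution.

Our results apply with $Y=K=\frac121_{\{1\}}$ and give $V_t(x,d)=-d^2/(2\gamma_t)$ for $t<1$. Here $\wt\beta=0$ is a semimartingale. Nevertheless there is no optimal strategy for $t<1$ and $a\neq0$, because $\cE\equiv1$ violates condition~(1) in Theorem~\ref{thm:cont}.

\section{Reason for relaxing the cost functional}\label{sec:counter2}

We construct a model that satisfies all hypotheses of \cite[Theorem~3.4]{AKU} except the boundedness of $\wt\beta$, in which $\wt\beta$ is a c\`adl\`ag semimartingale, and in which there is no minimizer in $\cA_0(1,0)$.

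Let $T=2$ and $\gamma_0=1$, let $M$ be a Brownian motion with its augmented natural filtration, and put $\xi=2+\lfloor|M_1|\rfloor$. On $[0,1)$ take $\rho=\sigma=0$ and $\mu=1$. On $[1,2]$ take
\[
\rho=1,\qquad\sigma=1/\xi,\qquad\mu=\sigma^2-2+2\eps_\xi,
\]
with numbers $\eps_n\in(0,1]$ chosen below. The coefficients are bounded, and $\Cpos$, $\CM$ and $\Cliq$ hold.

On $\{\xi=n\}$ the coefficients are constant on $[1,2]$, with $\kappa=\eps_n$. There $Y$ is the positive solution of the ODE in Example~\ref{ex:levy} below. On $[0,1)$ we have $f=Y-2Y^2\ge0$. So the process that equals $E_s[Y_1]$ for $s\le1$ and $Y_s$ for $s\ge1$ is a subsolution. Therefore $\inf_sY_s>0$ and $K=0$, and $\Cbsde$ holds by Proposition~\ref{prop:bsde}(ii). The process $\wt\beta$ equals $2Y$ on $[0,1)$ and is a smooth function of time, determined by $\xi$, on $[1,2]$. It is thus a c\`adl\`ag semimartingale, and there is a unique optimal strategy from $(0,1,0)$. It has $A=\cE$.

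In the limiting case $\eps_n=0$ the ODE is linear and $\wt\beta=1-n^2$ on $[1,2]$. A Gaussian computation then gives, on $\{\xi=n\}$,
\begin{align*}
E_1\Big[\frac{\gamma_2^2\cE_2^4}{\gamma_1^2\cE_1^4}\Big]
&=\exp\big(2\mu-\sigma^2+4\wt\beta-2\wt\beta^2\sigma^2+2\sigma^2(1-2\wt\beta)^2\big)\\
&=\exp\big(2n^2-4+n^{-2}\big)>e^{n^2}.
\end{align*}
The solution of the ODE depends continuously on $\eps_n$, so we can choose $\eps_n>0$ such that the left-hand side still exceeds $e^{n^2}$. Since $\gamma_1=e$ and $\cE_1\ge e^{-1}$, we obtain
\[
E[\gamma_2^2A_2^4]\ge e^{-2}E[e^{\xi^2}]=\infty .
\]
The optimal strategy therefore violates \eqref{eq:A123}. By Corollary~\ref{cor:AKU}, the infimum over $\cA_0(1,0)$ is not attained.

\section{Examples}\label{sec:examples}

\begin{ex}[Price impact with jumps]\label{ex:levy}
Let $\eta_s=e^{-\rho s}$ with a constant $\rho$. Let $\gamma$ be the stochastic exponential of an $(\cF_s)$-L\'evy process with mean $\mu$ per unit time, Gaussian variance $c$, and L\'evy measure $\nu$ supported in a compact subset of $(-1,\infty)$. Put
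\[
\sigma^2=c+\int\frac{z^2}{1+z}\,\nu(dz),\qquad \kappa=\tfrac12(2\rho+\mu-\sigma^2),
\]
and assume $\kappa>0$. Then $dF^\Lambda=-2\kappa\Lambda_-\,ds$. For a deterministic $C^1$ function $y$ in place of $Y$, It\^o's formula gives
\[
dF^L=\gamma_-(y'+\mu y)\,ds,\qquad dF^\Xi=\gamma_-(\rho+\mu)y\,ds,\qquad dF^\Pi=\gamma_-(\sigma^2y+\kappa)\,ds .
\]
So \eqref{eq:riccati} holds with $K=0$ and $\beta=(\rho+\mu)y/(\sigma^2y+\kappa)$ if
\[
y'=\frac{(\rho+\mu)^2y^2}{\sigma^2y+\kappa}-\mu y,\qquad y_T=\tfrac12 .
\]
The right-hand side vanishes at $y=0$ and is nonnegative at $y=\frac12$. Hence the solution exists on $[0,T]$ and is $(0,\frac12]$-valued.

For the strategy $X^*=a\cE(1-\beta)1_{[\tau,T)}$, the suprema of $\cE$ and of $\gamma/\gamma_\tau$ have conditional moments of all orders. So $X^*$ is regular, and the local martingale in \eqref{eq:N} below, formed with $y$, is a martingale given $\cF_\tau$. Thus $J_\tau(X^*)=\gamma_\tau y_\tau a^2-d^2/(2\gamma_\tau)$. It follows that $Y=y$ and that $X^*$ is optimal. If $\beta\notin\{0,1\}$, this strategy answers each jump of $\gamma$ with a block trade.
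\end{ex}

\begin{ex}[Negative $\kappa$]
In the continuous model let $\rho\equiv0$. If $\mu\ge0$, then $Y\equiv\frac12$ solves \eqref{eq:bsde} with $p=q=\mu/2$ and $K=0$. By Theorem~\ref{thm:cont}, the problem is well posed if and only if $\mu\ge0$ $\PdM$-a.e., whatever $\sigma$ is. In contrast, $\Cpos$ requires $\mu>\sigma^2$.
\end{ex}

\begin{ex}[Theorem~\ref{thm:cont}(ii) needs continuity]
Let $\gamma=\eta=1$ on $[0,T)$, and let $\gamma_T=g$ and $\eta_T=\frac34$ be deterministic. By \eqref{eq:path}, a strategy from $(0,x,0)$ with $U_{T-}=u$ costs
\[
\tfrac12gx^2-\big(\tfrac34-g\big)xu+\tfrac12\big(g-\tfrac12\big)u^2 .
\]
For $g=\frac12$ there is no price manipulation, but $V_0(1,0)=-\infty$. For $g=\frac{17}{32}$ the problem is well posed and $Y_0=-\frac12$.
\end{ex}

\section{Existence for the BSDE in a general filtration}\label{sec:bsde}

Consider the continuous model with $\kappa\ge0$. Put $h=2\rho+\mu=\sigma^2+2\kappa$ and $\theta^2=\rho^2/h\in[0,\infty]$.

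\begin{propo}\label{prop:bsde}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that $\int_0^T\theta^2\,d[M]$ is bounded, or that $E[\exp\int_0^T(9\theta^2+2\sigma^2)\,d[M]]<\infty$. Then $\inf_sY_s>0$ a.s. Hence $K=0$ and $Y$ solves \eqref{eq:bsde0}.
\item If $K=0$ and $E[\int_0^T(|\mu|+\sigma^2)\,d[M]]<\infty$, then $\Cbsde$ holds.
\end{enumerate}
\end{propo}

In particular, $\Cbsde$ holds whenever $\rho$ and $\mu$ are bounded, $2\rho+\mu$ is bounded away from zero and $\CM$ is satisfied. This contains both existence results in \cite[Section~7]{AKU}.

\begin{proof}
(i) By Theorem~\ref{thm:opt} it suffices to find a subsolution $\underline Y$ with $\inf_s\underline Y_s>0$. Evaluate \eqref{eq:pq} at a pair $(y,yz)$ with $0<y\le\frac12$. On $\{h=0\}$ we have $\sigma=\rho=\mu=0$ $\PdM$-a.e., so $p=q=f=0$. On $\{h>0\}$ we have $q\ge hy$, and therefore
\begin{equation}\label{eq:fbound}
-\frac fy\le\frac{(\rho+\mu+\sigma z)^2}h-\mu-\sigma z=\theta^2+\frac{\sigma\mu}hz+\frac{\sigma^2}hz^2\le3\theta^2+\frac{\sigma^2}2+2z^2 .
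\end{equation}
The last step uses $\sigma^2\le h$ and $(\sigma\mu/h)^2=(\sigma-2\sigma\rho/h)^2\le2\sigma^2+8\theta^2$.

If $\int_0^T\theta^2\,d[M]\le c$, take $\underline Y=\frac12\exp(\int_0^\cdot\theta^2\,d[M]-c)$. Then $z=0$, and the middle expression in \eqref{eq:fbound} shows that $\underline Y$ is a subsolution.

In the other case let $I=\int_0^\cdot(9\theta^2+2\sigma^2)\,d[M]$ and $m_s=E_s[e^{I_T-I_s}]\ge1$, and take $\underline Y=\frac12m^{-1/3}$. Since $me^I$ is a martingale, we can write $dm=m_-(-dI+\chi\,dM+dM')$ with a local martingale $M'$ orthogonal to $M$. By It\^o's formula and the convexity of $m\mapsto m^{-1/3}$, the bounded semimartingale $\underline Y$ has $z=-\chi/3$ and
\[
dF^{\underline Y}\ge\underline Y\big(\tfrac13\,dI+\tfrac29\chi^2\,d[M]\big)=\underline Y\big(3\theta^2+\tfrac23\sigma^2+2z^2\big)\,d[M].
\]
By \eqref{eq:fbound} and Theorem~\ref{thm:cont}(i), $\underline Y$ is a subsolution. It stays away from zero because $m$ has bounded paths.

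(ii) We have $f\le\mu Y+\sigma Z$ and $0\le Y\le\frac12$. It\^o's formula for $Y^2$ gives, along a localizing sequence $(\tau_n)$,
\[
E\Big[\int_0^{\tau_n}Z^2\,d[M]+[M^\perp]_{\tau_n}\Big]\le\frac14+\frac12E\Big[\int_0^{\tau_n}\big(|\mu|+\sigma^2+Z^2\big)\,d[M]\Big]<\infty .
\]
Absorb the last term on the left and let $n\to\infty$.
\end{proof}

\section{Proofs of results from Section~\ref{sec:main}}\label{sec:proofs}

A change of measure with a bounded, strictly positive, $\cF_0$-measurable density affects neither the operators $E_\tau$ nor the local martingales. We may thus assume that finitely many given $\cF_0$-measurable random variables are integrable. In particular, we fix a localizing sequence $(T_n)$ with
\begin{equation}\label{eq:Tn}
E\Big[\sup_{s\le T_n}(\gamma_s+\Lambda_s)\Big]<\infty .
\end{equation}
Note that $\eta\le\gamma+\Lambda$.

For a semimartingale $Y$ and a strategy from $(\tau,x,d)$ define
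\[
N=C-\Big(\frac\gamma2-L\Big)A^2=LA^2-\frac{d^2}{2\gamma_\tau}-\frac12\int_\tau^\cdot U_-^2\,d\Lambda .
\]
By \eqref{eq:circ} and \eqref{eq:path}, $d(LA^2)=A_-^2\,dL+2A_-v_-\,L\circ dR+v_-^2L\,d[R]$. Hence
\begin{equation}\label{eq:dN}
dN=A_-^2\,dL+2A_-v_-\,d\Xi+v_-^2\,d\Pi .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:riccati}]
Under either condition $L=W^{1,0}$ is a special semimartingale. The computation leading to \eqref{eq:dN}, with constant $X=x$ and $U=u$, gives
\[
dW^{x,u}=(x-uS_-)^2\,dL+2(x-uS_-)uS_-\,d\Xi+u^2S_-^2\,d\Pi .
\]
Since $S_-$ and $1/S_-$ are locally bounded, polarization shows that all $W^{x,u}$ are special if and only if $\Xi$ and $\Pi$ are. In that case let $f^L,f^\Xi,f^\Pi$ be predictable densities of $F^L,F^\Xi,F^\Pi$ with respect to one predictable increasing process $H$. The linear map $(x,u)\mapsto(x-uS_-,uS_-)$ is invertible. Testing with rational $x,u$, we see that \eqref{eq:W} holds if and only if
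\[
\begin{pmatrix}f^L&f^\Xi\\f^\Xi&f^\Pi\end{pmatrix}\quad\text{is positive semidefinite }P\otimes dH\text{-a.e.}
\]
With $\beta=f^\Xi/f^\Pi$, this means $f^\Pi\ge0$, $f^\Xi=\beta f^\Pi$ and $f^L\ge\beta^2f^\Pi$, which is \eqref{eq:riccati}.
\end{proof}

\begin{lemma}[Verification]\label{lem:verif}
Let $Y$ be any subsolution, and form $\Psi$ with its $\beta,G,K$. For every strategy from $(\tau,x,d)$,
\begin{equation}\label{eq:N}
N-N_\tau-\Psi(X)\quad\text{is a local martingale, and}\quad N_\tau=L_\tau a^2-\frac{d^2}{2\gamma_\tau}.
\end{equation}
If $X$ is regular, then $J_\tau(X)\ge N_\tau+E_\tau[\Psi_T(X)]$.
\end{lemma}

\begin{proof}
The integrands in \eqref{eq:dN} are locally bounded, so \eqref{eq:N} follows from \eqref{eq:riccati}. Since $Y\le\frac12$, we have $N\le C$. Along a localizing sequence we therefore get
\[
E_\tau[C_{\vartheta_n}]\ge E_\tau[N_{\vartheta_n}]=N_\tau+E_\tau[\Psi_{\vartheta_n}(X)].
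\]
Use dominated convergence on the left and monotone convergence on the right.
\end{proof}

To construct a subsolution we put $\ell(\tau)=V^{\mathrm s}_\tau(1,0)\in[-\infty,\gamma_\tau/2]$. Simple strategies can be pasted along $\cF_\tau$-measurable sets. Consequently $\ell(\tau)=\ell(\tau')$ on $\{\tau=\tau'\}$, and $V_\tau^{\mathrm s}(x,d)$ is the decreasing limit of the costs of a sequence of simple strategies. By Lemma~\ref{lem:path}, a strategy is determined by $a$ and by $U$ on $[\tau,T)$. It is piecewise constant if and only if $U$ is, and $C+d^2/(2\gamma_\tau)$ is homogeneous of degree two in $(a,U)$. Scaling on $\{a\ne0\}$ and liquidating immediately on $\{a=0\}$, we obtain, with $0\cdot\infty=0$,
\begin{equation}\label{eq:scaling}
V^{\mathrm s}_\tau(x,d)\le\ell(\tau)a^2-\frac{d^2}{2\gamma_\tau},\qquad\text{with equality on }\{a\ne0\}.
\end{equation}

\begin{lemma}[Switching]\label{lem:switch}
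Let $X$ be a strategy from $(\tau,x,d)$, and let $\vartheta\ge\tau$ be a stopping time with $E_\tau[\sup_{s\le\vartheta}|C_s|]<\infty$. There are regular strategies $X^k$ from $(\tau,x,d)$ that agree with $X$ on $[\tau,\vartheta)$ and whose costs decrease, with
\[
\lim_{k\to\infty}J_\tau(X^k)\le E_\tau\Big[C_\vartheta-\Big(\frac{\gamma_\vartheta}2-\ell(\vartheta)\Big)A_\vartheta^2\Big].
\]
If $X$ closed at $\vartheta$ is simple, the $X^k$ are simple.
\end{lemma}

\begin{proof}
Choose simple strategies $\wh X^j$ from $(\vartheta,X_\vartheta,D_\vartheta)$ whose costs decrease to $V^{\mathrm s}_\vartheta(X_\vartheta,D_\vartheta)$, with $\wh X^1$ the immediate liquidation. Denote their cost processes by $\wh C^j$. By \eqref{eq:scaling},
\[
0\ge E_\vartheta[\wh C^j_T-\wh C^j_\vartheta]\downarrow\delta\qquad\text{for some }\delta\le-\Big(\frac{\gamma_\vartheta}2-\ell(\vartheta)\Big)A_\vartheta^2 .
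\]
Let $j(k)$ be the largest $j\le k$ with $E_\vartheta[\sup_s|\wh C^j_s-\wh C^j_\vartheta|]\le k$. This index is $\cF_\vartheta$-measurable and increases to $\infty$. Let $X^k$ equal $X$ before $\vartheta$ and $\wh X^{j(k)}$ from $\vartheta$ on. By \eqref{eq:path}, its cost process is $C$ up to $\vartheta$ and $C_\vartheta+\wh C^{j(k)}-\wh C^{j(k)}_\vartheta$ afterwards. So $X^k$ is regular, and $J_\tau(X^k)\downarrow E_\tau[C_\vartheta+\delta]$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Clearly (a) implies (b), and (c) implies (a) by Lemma~\ref{lem:verif}. Assume (b). We may suppose that $\ell(0)(1+S_0^2)$ is integrable. Put
\[
w^{x,u}(\tau)=\ell(\tau)(x-uS_\tau)^2-\tfrac12u^2\Lambda_\tau\le\tfrac12\gamma_\tau x^2-xu\eta_\tau .
\]

\emph{Step 1: the submartingale inequality.} Let $\tau\le\vartheta\le T_n$. The strategy from $(\tau,x,u\eta_\tau)$ that keeps the position $x$ until $T$ has $C=\frac12\gamma x^2-xu\eta$. By \eqref{eq:Tn} we may apply Lemma~\ref{lem:switch} to it. Together with \eqref{eq:scaling} this gives
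\begin{equation}\label{eq:sub}
w^{x,u}(\tau)\le E_\tau[w^{x,u}(\vartheta)]
\end{equation}
on $\{x\ne uS_\tau\}$. Take $\tau=0$ and $(x,u)=(1,0)$ or $(0,1)$. It follows that $\ell(\vartheta)$ and $\ell(\vartheta)S_\vartheta^2$ are integrable for all $\vartheta\le T_n$. Both sides of \eqref{eq:sub} are thus polynomials in $(x,u)$ with integrable coefficients. As $P(x=uS_\tau)=0$ for a dense set of pairs $(x,u)$, inequality \eqref{eq:sub} holds a.s.\ for every $(x,u)$.

\emph{Step 2: regularization.} By Step~1, $(w^{x,u}(s\wedge T_m))_{s\in[0,T]}$ is a submartingale. Its right limits along the dyadic points of $[0,T]$, completed by the value $w^{x,u}(T_m)$ at $T$, form a c\`adl\`ag submartingale $W^{(m)}$ with $W_0^{(m)}\ge w^{x,u}(0)$; see \cite[Proposition~1.3.14]{KS}. Since $T_m=T$ eventually, the case $(x,u)=(1,0)$ shows that
\[
L_s=\lim_{r\downarrow s,\ r\text{ dyadic}}\ell(r)\quad(s<T),\qquad L_T=\frac{\gamma_T}2,
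\]
defines an adapted c\`adl\`ag process $L\le\gamma/2$. Put $Y=L/\gamma$. Then $W^{(m)}=W^{x,u}$ on $\{T_m=T\}$.

For $m\ge n$, the submartingales $W^{(m)}_{\cdot\wedge T_n}$ are bounded above by the integrable variable $\sup_{s\le T_n}(\frac12\gamma_sx^2+|xu|\eta_s)$. Their expectations are at least $E[w^{x,u}(0)]$. Letting $m\to\infty$ and using Fatou's lemma, we see that $W^{x,u}_{\cdot\wedge T_n}$ is a submartingale. So $Y$ is a subsolution, and (c) holds.

\emph{Step 3: identification.} Given $\tau$, let $\tau_j$ be the first point of the grid $2^{-j}T\mathbb N$ strictly after $\tau$, capped at $T$. On $\{\tau<T_n\}$ we have $\ell(\tau)\le E_\tau[\ell(\tau_j\wedge T_n)]$ by \eqref{eq:sub}, and $\ell(\tau_j\wedge T_n)\to L_\tau$. By \eqref{eq:Tn} and Fatou's lemma, $\ell(\tau)\le L_\tau$ on this set. Hence $\ell(\tau)\le L_\tau$ on $\{\tau<T\}$, and on $\{\tau=T\}$ both sides equal $\gamma_T/2$. Lemma~\ref{lem:verif} and \eqref{eq:scaling} now give
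\[
L_\tau a^2-\frac{d^2}{2\gamma_\tau}\le V_\tau(x,d)\le V^{\mathrm s}_\tau(x,d)\le\ell(\tau)a^2-\frac{d^2}{2\gamma_\tau}\le L_\tau a^2-\frac{d^2}{2\gamma_\tau}.
\]
This is the asserted formula. For any subsolution $Y'$, Lemma~\ref{lem:verif} yields $\gamma_tY'_t\le V_t(1,0)=\gamma_tY_t$ for all $t$. So $Y$ is the largest subsolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
We now know that $\ell(\vartheta)=L_\vartheta$ for all stopping times $\vartheta$, and that $N_\tau=V_\tau(x,d)$. Let $(X^n)$ be as in \eqref{eq:relaxed}. Stochastic integrals of c\`agl\`ad processes are limits of Riemann sums, so $\Psi_T(X^n)=\Psi_T(X)$ a.s.\ on $\{X^n=X\}$. Lemma~\ref{lem:verif} and Fatou's lemma give ``$\ge$'' in \eqref{eq:identity}.

For the converse take a localizing sequence $\vartheta_n\ge\tau$ such that $X$ closed at $\vartheta_n$ is regular and
\begin{equation}\label{eq:loc}
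E_\tau[N_{\vartheta_n}]=V_\tau(x,d)+E_\tau[\Psi_{\vartheta_n}(X)]<\infty .
\end{equation}
By Lemma~\ref{lem:switch} there is a regular strategy $X^n$ that agrees with $X$ before $\vartheta_n$ and satisfies $P(J_\tau(X^n)>E_\tau[N_{\vartheta_n}]+1/n)\le2^{-n}$. It coincides with $X$ on $\{\vartheta_n=T\}$. The Borel--Cantelli lemma gives ``$\le$'' in \eqref{eq:identity}.

If $X$ is regular, the constant sequence in \eqref{eq:relaxed} shows $\ol J_\tau(X)\le J_\tau(X)$. Under the additional condition, $E_\tau[\sup_s|N_s|]<\infty$. Since $N_T=C_T$, letting $n\to\infty$ in \eqref{eq:loc} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(i) The process $0$ is a subsolution, so the problem is well posed and $Y\ge0$. Suppose that $\int_0^T1_{\{Y_->0\}}\,dK>0$ with positive probability. The idea is that nearly optimal strategies must make $A$ small where $K$ grows, but cannot move $A$ much in a short time while $Y$ is positive.

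The measure $dK$ is carried by the times $s$ with $K_s>K_r$ for all $r<s$. Hence the predictable set
\[
\{(\omega,s):0<s\le T,\ Y_{s-}>0,\ K_s>K_r\text{ for all }r<s\}
\]
is not evanescent. By the predictable section theorem \cite[Section~I.2]{JS} there is a predictable time $\vartheta$, with values in $(0,T]\cup\{\infty\}$, whose graph lies in this set and for which $\Omega_0=\{\vartheta\le T\}$ has positive probability. Let $(\tau_n)$ be an announcing sequence for $\vartheta$, capped at $T$. Put $k_n=\int_{\tau_n}^\vartheta\gamma_-\,dK>0$ on $\Omega_0$, and $k_n=1$ elsewhere.

The cost $V_{\tau_n}(1,0)$ is the limit of the costs of simple strategies. By Lemma~\ref{lem:verif}, $\Psi_T$ tends to $0$ in probability along these strategies. So there is a strategy $X^n$ from $(\tau_n,1,0)$, with associated processes $A^n$, $v^n$, $U^n$, such that
\begin{equation}\label{eq:choice}
P\Big(\Psi_T(X^n)\ge\frac14\min\Big(k_n,\frac1n\Big)\Big)\le\frac1n .
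\end{equation}
Subtract from $X^n$ the strategy $1_{[\tau_n,T)}$, which has $A\equiv1$ and $v_-\equiv0$. The difference $\wt X^n$ is a strategy from $(\tau_n,0,0)$, and by \eqref{eq:riccati} and \eqref{eq:Psi},
\[
\Psi_s(\wt X^n)\le2\Psi_s(X^n)+2(F^L_s-F^L_{\tau_n}).
\]
Hence $\lim_m\Psi_{\tau_m}(\wt X^n)\to0$ in probability as $n\to\infty$.

The nonnegative process $\Phi^n=L(A^n-1)^2$ starts at $0$ at time $\tau_n$. By \eqref{eq:N}, it is the sum of $\Psi(\wt X^n)$, a local martingale and the local supermartingale $\frac12\int_{\tau_n}^\cdot(U^n_-)^2\,d\Lambda$. It is therefore dominated by the predictable process $\Psi(\wt X^n)$ in the sense of Lenglart. Lenglart's inequality \cite[Lemma~I.3.30]{JS} gives, for $m\ge n$ and $\eps,\delta>0$,
\[
P\Big(\sup_{\tau_n\le s\le\tau_m}\Phi^n_s>\eps\Big)\le\frac\delta\eps+P\big(\Psi_{\tau_m}(\wt X^n)\ge\delta\big).
\]
Letting first $m$ and then $n$ tend to infinity, we find that $\sup_{[\tau_n,\vartheta)}\Phi^n\to0$ in probability on $\Omega_0$. On $\Omega_0$ we also have $\inf_{[\tau_n,\vartheta)}L\to L_{\vartheta-}>0$. So, with probability tending to $P(\Omega_0)$, the event $\Omega_0$ occurs and $A^n\ge\frac12$ on $[\tau_n,\vartheta)$. On that event $\Psi_T(X^n)\ge k_n/4$, which contradicts \eqref{eq:choice}.

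(ii) By (i), $K=0$. We claim that every predictable $\phi$ with $\int_0^T\phi^2\,dG<\infty$ a.s.\ is $R$-integrable, and that $\int\phi\,dR=0$ if $\phi=0$ $P\otimes dG$-a.e.

Since $L_-\,dR=d\Xi-d[L,R]$, it suffices to prove these assertions for the integrals of $\psi=\phi/L_-$ against $\Xi$ and against $[L,R]$. Here $1/L_-$ is locally bounded, so $\int_0^T\psi^2\,dG<\infty$. As $F^\Lambda$ is nonincreasing, the compensator of $\int L\,d[R]$ is dominated by $dG$. Hence $\int\psi^2L\,d[R]$ is locally integrable. Now $d[\Xi]=L^2\,d[R]$, and we have the three estimates
\begin{gather*}
\Big(\int\psi^2\,d[\Xi]\Big)^{1/2}\le\sup_{s\le\cdot}L_s^{1/2}\Big(\int\psi^2L\,d[R]\Big)^{1/2},\qquad
\int|\psi|\,|dF^\Xi|\le\Big(\int\psi^2\,dG\int\beta^2\,dG\Big)^{1/2},\\
\int|\psi|\,|d[L,R]|\le[L]^{1/2}\Big(\int\psi^2\,d[R]\Big)^{1/2}.
\end{gather*}
The first two right-hand sides are locally integrable, the first one by \eqref{eq:Tn} and the Cauchy--Schwarz inequality. So $\psi$ is integrable with respect to both parts of the canonical decomposition of $\Xi$. The third right-hand side is finite because $\inf_sL_s>0$. All three vanish if $\phi=0$ $P\otimes dG$-a.e. This proves the claim, and in particular $\beta$ is $R$-integrable.

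If $X$ is optimal, then $v_-=-\beta A_-$ $P\otimes dG$-a.e. By the claim, $dA=v_-\,dR=-\beta A_-\,dR$. So $A=a\cE$, and $B=-v/a$ has the required property and gives \eqref{eq:optimal}. Conversely, given $B$, apply Lemma~\ref{lem:path} with $v=-aB$. By the claim, $A=a-a\int_\tau^\cdot\beta\cE_-\,dR=a\cE$. Thus $\Psi_T=0$, and the strategy \eqref{eq:optimal} is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
(i) Since $\gamma$ is continuous, $L$ is special if and only if $Y$ is, and then $\Xi$ and $\Pi$ are special too. Since $M$ is continuous, we can write $dY=dF^Y+Z\,dM+dM^\perp$ with $[M^\perp,M]=0$. From \eqref{eq:RL} we get
\[
dF^L=\gamma\big(dF^Y+(\mu Y+\sigma Z)\,d[M]\big),\qquad dF^\Xi=\gamma p\,d[M],\qquad dF^\Pi=\gamma q\,d[M].
\]
So \eqref{eq:riccati} is equivalent to \eqref{eq:bsde} with the stated side conditions.

(ii) Let the problem be well posed. Then $V_0(0,0)=0$ by Theorem~\ref{thm:value}, so there is no price manipulation. Also $2\rho+\mu\ge2q\ge0$, because $Y\le\frac12$. Sufficiency of $\kappa\ge0$ is part of Theorem~\ref{thm:opt}.

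To see that $Y\ge0$, we show that $Y^+$ is a subsolution. By the Tanaka--Meyer formula, $dY^+=1_{\{Y_->0\}}\,dY+dI$ with a locally integrable nondecreasing process $I$. The integrand of $Y^+$ against $M$ is therefore $Z1_{\{Y_->0\}}$. On $\{Y_->0\}$ the quantities $p,q,f$ are unchanged $\PdM$-a.e. On $\{Y_-\le0\}$ they become $0$, $\kappa$ and $0$, and there $\kappa\ge\sigma^2Y+\kappa\ge0$. So $Y^+$ solves \eqref{eq:bsde} with the increasing process $\int1_{\{Y_->0\}}\,dK+F^I$. By maximality, $Y=Y^+$.

Conversely, assume that there is no price manipulation. For $\eps>0$ let
\[
\vartheta_\eps=\inf\{s:|S_s-S_0|\ge\eps\}\wedge T .
\]
The strategy from $(0,0,0)$ that buys one share at time $0$ and keeps it has $A=1-S/S_0$. Thus $A_{\vartheta_\eps}\ne0$ on $\{\vartheta_\eps<T\}$. Apply Lemma~\ref{lem:switch} to this strategy at $\vartheta_\eps\wedge T_n$. All the costs $J_0(X^k)$ are nonnegative, so $\ell(\vartheta_\eps)>-\infty$ a.s.

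Consider the continuous model with filtration $(\cF_{s\vee\vartheta_\eps})$ and processes $\gamma_{s\vee\vartheta_\eps}$, $\eta_{s\vee\vartheta_\eps}$. By \eqref{eq:path}, its value functions at time $0$ are $V_{\vartheta_\eps}$ and $V^{\mathrm s}_{\vartheta_\eps}$. It is therefore well posed by Theorem~\ref{thm:value}, and by the previous paragraph
\begin{equation}\label{eq:nonneg}
V_{\vartheta_\eps}(x,d)\ge-\frac{d^2}{2\gamma_{\vartheta_\eps}}\qquad\text{for all $\cF_{\vartheta_\eps}$-measurable }x,d .
\end{equation}

Now let $X$ be a regular strategy from $(0,1,0)$, and put $Q=-\frac12\int_0^\cdot U_-^2\,d\Lambda$. Let $\vartheta$ be a stopping time such that $\sup_{s\le\vartheta}|Q_s|$ is integrable. On $\{\vartheta\le\vartheta_\eps\}$ we have $C_\vartheta\ge Q_\vartheta$ by \eqref{eq:path}. On $\{\vartheta>\vartheta_\eps\}$ we have $E_{\vartheta_\eps}[C_\vartheta]\ge Q_{\vartheta_\eps}$, by \eqref{eq:nonneg} applied to the continuation of $X$ closed at $\vartheta$. Hence $E_0[C_\vartheta]\ge E_0[Q_{\vartheta\wedge\vartheta_\eps}]$. As $\eps\downarrow0$, the times $\vartheta_\eps$ decrease to a stopping time $\vartheta_0$, and $S$ is constant on $[0,\vartheta_0]$. It follows that
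\[
E_0[C_\vartheta]\ge E_0[Q_{\vartheta\wedge\vartheta_0}].
\]
Consider the strategy from $(0,0,0)$ with the same process $U$, closed at $\vartheta\wedge\vartheta_0$. It has $A=0$ up to that time, so it is regular and its cost is $E_0[Q_{\vartheta\wedge\vartheta_0}]$. This cost is nonnegative by assumption. Letting $\vartheta$ run through a localizing sequence gives $J_0(X)\ge0$. So $V_0(1,0)\ge0$.

(iii) Under $\Cpos$ we have $q>0$, because $Y\ge0$. Since $q>0$ and $A$ is continuous, Theorem~\ref{thm:cost} says that $X$ is optimal if and only if
\begin{equation}\label{eq:crit}
v=-\wt\beta A\quad\PdM\text{-a.e.\ on }[\tau,T],\qquad\int_\tau^TA^2\,dK=0\quad\text{a.s.}
\end{equation}
Let $X$ be optimal. Then $dA=-\wt\beta A\,dR$, so $A=a\cE$ before $\zeta$. On $\{\zeta\le T\}$ we must have $A_\zeta=0$. Otherwise $\wt\beta=-v/A$ would be $d[M]$-a.e.\ bounded in a neighbourhood of $\zeta$ in $[\tau,T]$, which contradicts the definition of $\zeta$.

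On $\{\zeta\le T\}$, by \eqref{eq:N} and \eqref{eq:RL}, the process $\gamma YA^2+\int_\zeta^\cdot\gamma\kappa v^2\,d[M]$ is a local martingale on $[\zeta,T]$. It is nonnegative and starts at $0$, so it vanishes. Therefore $qv^2=\sigma^2\wt\beta^2YA^2+\kappa v^2=0$ $\PdM$-a.e.\ after $\zeta$. Hence $v=0$ a.e.\ and $A=0$ after $\zeta$. We have shown that $A=a\cE$ on $[\tau,T]$. Together with \eqref{eq:crit} this gives (1), (2) with $B=-v/a$, formula \eqref{eq:optimal} and uniqueness.

Conversely, assume (1) and (2), and apply Lemma~\ref{lem:path} with $v=-aB$. Then $A=a\cE$ before $\zeta$, and by continuity $A_\zeta=0$ on $\{\zeta\le T\}$. After $\zeta$ we have $v=0$ $\PdM$-a.e., so $A$ stays at $0$. Thus $A=a\cE$ and \eqref{eq:crit} holds.

If $K=0$ and $\zeta=\infty$, then $\cE$ is a strictly positive continuous semimartingale. So (1) holds, and (2) is equivalent to the stated condition on $\wt\beta$. By Theorem~\ref{thm:opt}(ii), this is the case if $\inf_sY_s>0$ a.s.
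\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AKU}]
By \eqref{eq:RL} and \eqref{eq:path},
\[
N=\gamma YA^2-\frac{d^2}{2\gamma_t}+\int_t^\cdot\gamma\kappa v^2\,d[M]+\frac12\int_t^\cdot\gamma\sigma v^2\,dM .
\]
Let $X\in\cA_t(x,d)$. By \eqref{eq:A123} and the Burkholder--Davis--Gundy inequality, the first and the last term have conditionally integrable suprema. The third term is nondecreasing. So we may pass to the limit in \eqref{eq:loc}, and we get $E_t[\Gamma_T]=\ol J_t(X)\ge V_t(x,d)$.

Now let $X$ be any regular strategy from $(t,x,d)$, and close it at
\[
\vartheta_n=\inf\Big\{s\ge t:|A_s|+\frac{|A_s|}{S_s}+|v_s|+\gamma_s+\int_t^s\sigma^2\,d[M]\ge n\Big\}\wedge T .
\]
Before $\vartheta_n$ all quantities in \eqref{eq:A123} are bounded. From $\vartheta_n$ on, the closed strategy satisfies $\gamma A^2=\gamma v^2=(A_{\vartheta_n}/S_{\vartheta_n})^2\Lambda$, where $|A_{\vartheta_n}|/S_{\vartheta_n}\le\max(n,|a|/S_t)$. By $\Cliq$, it belongs to $\cA_t(x,d)$. Its cost $E_t[C_{\vartheta_n}]$ tends to $J_t(X)$ by dominated convergence. Hence the essential infimum over $\cA_t(x,d)$ is at most $V_t(x,d)$.
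\end{proof}

\end{document}
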